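\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\cT}{{\cal T}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\db}{\bar\partial}

\begin{document}

\begin{center}
{\large\bf Colour-Singlet Exchange Amplitudes in the High-Energy Limit\\
at Any Multiplicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jet production with a rapidity gap is considered at leading power in
$\hat s/\hat t$, with any number of partons on either side of the gap.
The tree-level production vertices with several $t$-channel gluons are
reduced to those with one, for all flavours and helicities. For maximally
helicity-violating (MHV) configurations they are found in closed form, for
any number of produced partons and exchanged gluons. The corresponding
colour-singlet amplitudes are computed to all orders in the leading
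logarithmic approximation, with all transverse loop integrals done
analytically. We show that the resummation restores their initial-state
collinear factorisation, and we find the power of the veto scale that
governs soft emission into the gap.
\end{abstract}

\section{Rapidity gaps between jets with structure}

In hadron collisions at high energy, two jets can be produced far apart in
rapidity with almost no radiation between them. Such events point to the
exchange of a colour singlet. If each jet is a single parton, the leading
logarithmic (LL) BFKL resummation \cite{bfkl,lip} gives the rate
\cite{mt,mmr}
\begin{equation}
\frac{d\hat\sigma}{d\hat t}=\frac{\al_s^4\,|\cM|^2}{\pi(N_c^2-1)^2\,\hat t^2}\,,
\qquad
\cM=4C_aC_b\sum_{j=-\infty}^{\infty}\int_{-\infty}^{\infty} d\nu\,W_h\,.
\label{mt}
\end{equation}
Here $C_{a,b}$ are the Casimirs of the incoming partons, $2j$ is the
conformal spin, and
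\begin{gather}
h=\tfrac12+j+i\nu\,,\qquad \Lambda=h(1-h)\,,\qquad
W_h=\frac{j^2+\nu^2}{|\Lambda|^2}\,e^{\beta\chi_h}\,,\nonumber\\
\chi_h=2\psi(1)-2\,{\rm Re}\,\psi(\tfrac12+|j|+i\nu)\,,\qquad
\beta=\frac{\al_sN_c}{\pi}\,\Delta y\,,\label{weight}
\end{gather}
with $\Delta y$ the rapidity interval spanned by the singlet.

A single parton has no size, so eq.~(\ref{mt}) cannot tell the edge of a jet
from its centre. Del Duca \cite{dd} pointed out that the cure is to keep the
whole leading power in $\hat s/\hat t$, which lets the partons at one end of
the ladder have comparable rapidities. He showed, for one-gluon exchange and
two such partons, that the amplitudes then retain their collinear
singularities, and he called for the analogous calculation with singlet
exchange.

Much has been done since. Dijet production is known exactly to
${\cal O}(\al_s^4)$ \cite{nnlo}. In the high-energy limit:
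$a)$ the one-gluon production vertices are tabulated for up to four partons
\cite{dfm,mrev}, and their MHV form is known for any number;
$b)$ the vertices with several exchanged gluons have been computed for up to
three partons \cite{im,cgs};
$c)$ the singlet ladder has been attached to two partons \cite{hmms}, and the
transverse integrals that join the two were done numerically \cite{cdrr}.

Here we remove the restriction on the multiplicity. Eq.~(\ref{comp}) gives
the vertices for $n$ partons and $m$ exchanged gluons, with any helicities,
in terms of the one-gluon vertices. Eq.~(\ref{allm}) evaluates it for MHV
configurations, for all $n$ and $m$ and at finite $N_c$. The main result is
eq.~(\ref{main}), which extends eq.~(\ref{mt}) to MHV clusters of any size
without adding a single integration. To our knowledge eq.~(\ref{main}) is
new even for two partons, where it covers all helicities. It allows us to
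take the collinear and soft limits \emph{after} the loop integration, with
the results (\ref{isr}) and (\ref{veto}).

\section{Multiparton amplitudes in the high-energy limit}

Let partons $a$ and $b$ produce a forward cluster $X=\{1,\dots,n\}$ and a
backward cluster $X'$. The clusters are far apart in rapidity, and no
ordering is imposed inside them. We write $k_i=k_i^x+ik_i^y$ for the
transverse momenta, and
\begin{equation}
z_i=\frac{k_i^+}{p_a^+}\,,\qquad w_i=\frac{k_i}{z_i}\,,\qquad
\langle ij\rangle=\sqrt{k_i^+k_j^+}\,(w_i-w_j)\,.
\end{equation}
For $S\subseteq X$, the symbols $z_S$ and $k_S$ denote sums over $S$. The
momentum transfer is $q=k_X$, with $\hat t=-|q|^2$. The incoming parton has
$z_a=1$ and $w_a=0$, but we display these variables where a formula is also
needed for intermediate partons. Helicities $\lambda$ are the physical ones,
${\rm tr}\,T^cT^d=\delta^{cd}/2$, and momenta are generic unless a limit is
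being taken.

At leading power the backward system acts on the forward one as a colour
rotation $e^{i\rho[\al]}$ at light-cone time $x^+=0$ \cite{bks,ch}, with
\begin{equation}
\rho[\al]=\int\frac{d^2\ell}{(2\pi)^2}\,\al^c(\ell)\,\rho^c(\ell)\,.
\end{equation}
The operator $\rho^c(\ell)$ is a sum over partons; it applies $T^c$ to one of
them and adds $\ell$ to its transverse momentum. The production vertex
$V^{c_1\dots c_m}(a\to X;\ell_1,\dots,\ell_m)$ is the symmetric coefficient
of $i^m\al^{c_1}(\ell_1)\cdots\al^{c_m}(\ell_m)/m!$ in the tree-level
$S$-matrix element, with the factor $2p_a^+(2\pi)^3\delta^3$ removed. Thus
$V^c=T^c$ for $n=1$, and the one-gluon exchange amplitude is
$2\hat s\,g^2V^cV'^c/\hat t$. Primes refer to the backward cluster.

Singlet exchange involves $\Phi(x)=V^{cc}(\ell,q-\ell)$, with $x=\ell/q$. To
LL accuracy
\begin{equation}
M_{sing}=\frac{4i\,\hat s\,\al_s^2}{(N_c^2-1)\,|q|^2}\,\cM\,,\quad
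\cM=\big(\Phi,e^{\beta{\cal K}}\Phi'\big)\,,\quad
(f,f')=\int\frac{d^2x\,f f'}{|x(1-x)|^2}\,,
\label{fact}
\end{equation}
where ${\cal K}$ is the non-forward BFKL kernel. We take this factorisation
from the literature, together with Lipatov's diagonalisation of ${\cal K}$
\cite{lip} and the Mueller--Tang prescription for coloured sources
\cite{mt,bflr,mmr}. The last two are stated in Appendix~\ref{app:b}.

\subsection{Exchange of several gluons}

The rotation transfers no plus momentum. In a tree graph with one incoming
parton, each line therefore carries the plus momentum of the final partons
that descend from it. This is positive, so each propagating line runs
forward in $x^+$. The only terms of the light-cone Hamiltonian that
contribute are then the kinetic term and the $1\to2$ and $1\to3$ vertices,
the instantaneous ones included.

These terms contain one annihilation operator each. They are thus
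derivations of the Fock space, that is, they act on a multiparton state by
the Leibniz rule. It follows that the M{\o}ller operators $\Omega_{in}$ and
$\Omega_{out}$ built from them act on each parton independently, and are
fixed by their action on one parton $a$. The energy denominators in that
action are
\begin{equation}
\sum_i\frac{|k_i|^2}{z_i}-\frac{|k_a|^2}{z_a}=\sum_i z_i\,|w_i-w_a|^2>0\,.
\end{equation}
The sign of $i0$ is immaterial, so $\Omega_{in}=\Omega_{out}\equiv\Omega$.
This operator is invertible, since $\Omega-1$ raises the parton number. The
tree-level $S$-matrix is therefore
\begin{equation}
\Omega^{-1}e^{i\rho[\al]}\,\Omega=e^{iJ[\al]}\,,\qquad
J^c(\ell)=\Omega^{-1}\rho^c(\ell)\,\Omega\,.
\end{equation}
Since $\rho^c$ is a derivation, so is $J^c$. The term linear in $\al$ shows
that its action on one parton is the one-gluon vertex $V^c$. Hence, for all
flavours and helicities,
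\begin{equation}
V^{c_1\dots c_m}(a\to X)=\frac1{m!}\sum_{\pi\in S_m}
\langle X|\,J^{c_{\pi_1}}(\ell_{\pi_1})\cdots
J^{c_{\pi_m}}(\ell_{\pi_m})\,|a\rangle\,,
\label{comp}
\end{equation}
where each $J$ replaces one parton by a cluster, with weight $V^c$. For
$m=2$,
\begin{equation}
V^{c_1c_2}=\frac12\sum_{\emptyset\ne S\subseteq X}\sum_I
V^{c_1}\big(a\to(X\setminus S)\cup I\big)\,V^{c_2}(I\to S)
+(1\leftrightarrow2)\,.
\label{comptwo}
\end{equation}
The parton $I$ is on shell, with $z_I=z_S$ and $k_I=k_S-\ell_2$. Its flavour,
colour and helicity are summed over, and fermion permutations carry the usual
signs. Eq.~(\ref{comptwo}) is the familiar unitarity form of an impact factor
(see e.g.\ ref.~\cite{ffkr}), and eq.~(\ref{comp}) extends it to any $m$. With
the one-gluon vertices of ref.~\cite{mrev}, it gives every vertex with up to
four partons as an explicit finite sum.

\subsection{MHV production vertices}

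Assign to a vertex the number $d=\sum_i(1-\lambda_i)-(1-\lambda_a)$, which is
additive when vertices are composed. Helicity is conserved along quark lines,
so $d<0$ occurs only for $g^-\to g^+\cdots g^+$. That one-gluon vertex
vanishes, being the limit of a tree amplitude with a single negative
helicity. The vertices with $d=0$, which we call MHV, are therefore closed
under eq.~(\ref{comp}). They are
\begin{equation}
g^\pm\to g^\pm\,,\qquad q^\pm\to q^\pm\,,\qquad \bar q^\pm\to\bar q^\pm\,,
\qquad g^-\to q^\pm\bar q^\mp\,,
\end{equation}
each with any number of further gluons $g^+$. Reversing all helicities
conjugates the transverse momenta. For $n\le2$ these two families exhaust
the non-zero vertices.

All cases can be treated at once by representing the state of parton $i$ as
an element $t_i$ of a Lie algebra $\cL$. A gluon $g^+$ is a generator $T^d$,
and a gluon $g^-$ is an element $\tilde T^d$ of a second copy of the adjoint
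representation. Quarks are row vectors $\xi_\pm$ and antiquarks are column
vectors $\zeta_\pm$. Besides those of $su(N_c)$, the non-zero brackets are
\begin{equation}
[T^c,\tilde T^d]=if^{cde}\tilde T^e,\quad [\xi,T^c]=\xi T^c,\quad
[T^c,\zeta]=T^c\zeta,\quad
[\zeta_\pm,\xi_\mp]=(\xi_\mp T^c\zeta_\pm)\,\tilde T^c .
\end{equation}
The Jacobi identity holds because $su(N_c)$ acts by derivations on a two-step
nilpotent algebra. A vertex will be written as an element of $\cL$, whose
component along $t_a$ is understood.

For $\tau\in su(N_c)$ and a set $S$ of $p$ partons, let
\begin{equation}
\cT_S[\tau]=\frac1{\prod_{i\in S}z_i}\sum_{\sigma}
\frac{[t_{\sigma_1},[t_{\sigma_2},\dots[t_{\sigma_p},\tau]\dots]]}
{(w_{\sigma_1}-w_a)(w_{\sigma_2}-w_{\sigma_1})\cdots
(w_{\sigma_p}-w_{\sigma_{p-1}})}\,,
\label{dress}
\end{equation}
where $\sigma$ runs over the orderings of $S$, and $\cT_\emptyset[\tau]=\tau$.
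We abbreviate $\cT_S^c=\cT_S[T^c]$. The known one-gluon MHV vertex \cite{dfm}
is then
\begin{equation}
V^c(a\to X;\ell)=H\,\ell\,\cT_X^c\,,\qquad
H=(\sqrt2\,g)^{n-1}\,\frac{\prod_i z_i^{1-\lambda_i}}{z_a^{1-\lambda_a}}\,.
\label{one}
\end{equation}
To obtain this form, write the MHV amplitude \cite{pt,mp} in the colour basis
of ref.~\cite{ddm}, with $a$ and a gluon $b$ at the ends of the chain. That
basis relies only on the Jacobi identity, so it also applies with one quark
line. The outgoing gluon $b'$ has $w_{b'}\propto\hat s$. It contributes
$1/w_{b'}$ when it is next to $b$, and $1/w_{b'}^2$ otherwise, so only the
orderings in eq.~(\ref{dress}) survive. For $n=2$, eq.~(\ref{one}) gives the
vertices $g\to gg$, $g\to\bar qq$ and $q\to qg$ of ref.~\cite{dd}.

The sum (\ref{comp}) over products of these vertices is carried out in
Appendix~\ref{app:a}. For a set $R$ of $s\ge1$ exchanged gluons, define
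\begin{equation}
b_R=\frac1{s!}\sum_{{\rm orderings}}\ell_{r_s}\,
[T^{c_{r_1}},\dots[T^{c_{r_{s-1}}},T^{c_{r_s}}]\dots]\,.
\label{br}
\end{equation}
The result, for any $n$ and $m$, is
\begin{gather}
V^{c_1\dots c_m}=H\sum_{p=1}^m\ \sum_{\{R_i\},\{S_i\}}
\frac{\cT_{S_1}[b_{R_1}]\,\cT_{S_2}[b_{R_2}]\cdots\cT_{S_p}[b_{R_p}]}
{D_1D_2\cdots D_{p-1}}\,,\label{allm}\\
D_i=(k_{S_1}-\ell_{R_1})+\dots+(k_{S_i}-\ell_{R_i})\,.\nonumber
\end{gather}
Here $(R_1,\dots,R_p)$ is an ordered partition of the exchanged gluons into
non-empty sets, and $(S_1,\dots,S_p)$ is an ordered partition of $X$ into
sets that may be empty. Products are taken in the enveloping algebra of
$\cL$, and the sum lies in $\cL$.

For $m=2$ the terms with $p=2$ pair into commutators, because
$k_{X\setminus S}-\ell_2=-(k_S-\ell_1)$:
\begin{equation}
V^{c_1c_2}=H\,\ell_1\ell_2\sum_{S\subseteq X}
\frac{[\cT_S^{c_1},\cT_{X\setminus S}^{c_2}]}{k_S-\ell_1}
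+\frac i2\,H\,(\ell_2-\ell_1)\,f^{c_1c_2e}\,\cT_X^e\,.
\end{equation}
The singlet vertex is thus
\begin{equation}
\Phi(x)=\sum_{S\subseteq X}r_S\,\frac{x(1-x)}{x_S-x}\,,\qquad
x_S=\frac{k_S}{q}\,,\qquad r_S=H\,q\,[\cT_S^c,\cT_{X\setminus S}^c]\,.
\label{sing}
\end{equation}
It does not depend on $\bar x$, and it has only simple poles. Since
$r_{X\setminus S}=-r_S$, we have $\sum_S r_S=0$, and so also
\begin{equation}
\Phi(x)=\sum_S r_S\left[x_S+\frac{x_S(1-x_S)}{x_S-x}\right].
\label{poles}
\end{equation}

For $n=1$, $r_X=-r_\emptyset=C_a$ and $\Phi=C_a$. For $n=2$ we use
$[[t_1,T^c],[t_2,T^c]]=C_{12}[t_1,t_2]$, with $C_{12}=(C_a-C_1-C_2)/2$.
Setting $\Delta=z_1k_2-z_2k_1$, we find
\begin{equation}
r_{\{1\}}=H[t_1,t_2]\,\frac{C_{12}\,q}{k_1k_2}\,,\qquad
r_X=H[t_1,t_2]\,\frac q\Delta
\left(\frac{C_{12}+C_2}{w_1}+\frac{C_{12}+C_1}{w_2}\right),
\label{rtwo}
\end{equation}
and therefore
\begin{equation}
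\Phi=H[t_1,t_2]\left\{\frac{C_a}{\Delta}+\frac{C_2}{k_1}-\frac{C_1}{k_2}
+C_{12}\left(\frac1{k_1-\ell}-\frac1{k_2-\ell}\right)\right\}.
\end{equation}
For $q\to gq$, the square of this vertex summed over helicities reproduces the
three colour structures in eqs.~(43) and (44) of the first paper of
ref.~\cite{hmms}, which were obtained from Feynman diagrams.

\subsection{Colour-singlet exchange to all orders}

At lowest order, $\beta=0$, the loop integral in eq.~(\ref{fact}) is
elementary. For a single backward parton, partial fractions in $\bar x$ reduce
it to
\[
\int_{|x|<L}\frac{d^2x}{(x_1-x)(\bar x_2-\bar x)}
=\pi\ln\frac{L^2}{|x_1-x_2|^2}\qquad(L\to\infty)\,.
\]
This gives
\begin{equation}
\cM\big|_{\beta=0}=2\pi C_b\sum_{S\subseteq X}r_S\,\ln|k_S|^2\,,
\label{low}
\end{equation}
where $|k_\emptyset|$ stands for an infrared cutoff $k_0$ on $|\ell|$ and
$|q-\ell|$.

For $\beta>0$ no cutoff is needed. Let
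\begin{gather}
F_h(x)={}_2F_1(h,1-h;1;x)\,,\qquad
u_h(x)=-\frac{2\pi}{\sin\pi h}\,
{\rm Re}\big[F_h(x)\,\overline{F_h(1-x)}\big]\,,\nonumber\\
v_h(x)=x(1-x)\,\partial u_h(x)\,,\label{uv}
\end{gather}
with $\partial=\partial/\partial x$. The function $u_h$ is real and
single-valued, and $v_h(0)=1$, $v_h(1-x)=-v_h(x)$. In Appendix~\ref{app:b} we
show that the eigenfunctions of ${\cal K}$ are
$E_h=|x(1-x)|^2\,\partial\db u_h$, and that
\begin{equation}
\cM=\frac1{\pi^2}\sum_j\int d\nu\,W_h\,(\Phi,E_h)\,(E_h,\Phi')\,.
\label{spec}
\end{equation}

Thus $u_h$ is the two-dimensional electrostatic potential of the
eigenfunction, and a simple pole in $\Phi$ measures the field at the pole.
Near $x=0$ and $x=1$ the potential behaves as $\ln|x|^2$ and $\ln|1-x|^2$.
As a distribution, therefore,
\begin{equation}
\db(\partial u_h)=\frac{E_h}{|x(1-x)|^2}+\pi\delta^2(x)+\pi\delta^2(1-x)\,.
\end{equation}
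At infinity $\partial u_h={\cal O}(|x|^{-2})$. Integrating against $1$ and
against $1/(x_S-x)$, and using $\db(1/x)=\pi\delta^2(x)$, we obtain
\begin{equation}
(1,E_h)=-2\pi\,,\qquad
\Big(\frac1{x_S-x},E_h\Big)=\pi\,\frac{v_h(x_S)-1+2x_S}{x_S(1-x_S)}\,.
\end{equation}
Eq.~(\ref{poles}) and $\sum_Sr_S=0$ now give
$(\Phi,E_h)=\pi\sum_Sr_S\,v_h(x_S)$. The LL singlet amplitude for two clusters
of arbitrary size is then
\begin{equation}
\boxed{\ \cM=\sum_{S\subseteq X}\ \sum_{S'\subseteq X'}r_S\,r'_{S'}\,
\cG(x_S,x_{S'})\,,\quad
\cG(x,x')=\sum_j\int d\nu\,W_h\,v_h(x)\,v_h(x')\ }
\label{main}
\end{equation}
with $x_{S'}=-k_{S'}/q$. The backward vertex follows from the forward one by a
rotation through $\pi$ about the first transverse axis, which conjugates the
transverse momenta. Eq.~(\ref{main}) is written for two vertices holomorphic
in $x$. For a vertex of the opposite helicities, $v_h$ is replaced by
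$\overline{v_h}$, because $E_h$ is real.

Flavour, colour and multiplicity enter only through the tree-level
coefficients $r_S$ and the points $x_S$. With a single backward parton,
\begin{equation}
\cM=-2C_b\sum_{S\subseteq X}r_S\,\cG(x_S)\,,\qquad \cG(x)\equiv\cG(x,0)\,.
\label{mainone}
\end{equation}
For $n=1$ this is $4C_aC_b\,\cG(0)$, which is eq.~(\ref{mt}), normalisation
included.

\subsection{Collinear and soft limits}

Two properties of $\cG$ are proved in Appendix~\ref{app:c}.
$a)$ For $\beta>0$ the sum in eq.~(\ref{main}) converges absolutely. On bounded
sets, \emph{including the points $0$ and $1$}, $\cG$ is H\"older continuous
with every exponent $\delta<\min(\beta,1)$.
$b)$ For $0<\beta<1$ and $x\to0$,
\begin{equation}
\cG(0)-\cG(x)=\kappa\,|x|^\beta\,[1+o(1)]\,,\qquad
\kappa=\frac\pi\beta\,e^{-2\gamma_E\beta}\,
\frac{\Gamma^2(1-\beta/2)}{\Gamma^2(1+\beta/2)}\,.
\label{small}
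\end{equation}
The exponent is the one expected from the reggeization of a soft exchanged
gluon \cite{mmr}. The closely related soft limit of the two-gluon wave
function was resummed in ref.~\cite{cgrv}.

In the final-state collinear limit $w_1\to w_2$, the function $\cT_S$ has a
pole only if $S$ contains both partons. The pole comes from the orderings in
which they are adjacent. By the Jacobi identity,
\begin{equation}
\cT_S\to\frac{z_P}{z_1z_2\,(w_2-w_1)}\,
\cT_{(S\setminus\{1,2\})\cup P}\,,\qquad
t_P=[t_1,t_2]\,,\quad z_P=z_1+z_2\,.
\end{equation}
Hence $r_S$ is singular only when both partons are in $S$ or both are in its
complement, and $x_S$ is then that of the reduced process. So
eq.~(\ref{main}) factorises with the same tree-level splitting factor as
eq.~(\ref{one}). This extends the collinear factorisation found in
ref.~\cite{dd} to singlet exchange, for any $n$ and to all orders in
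$\al_s\Delta y$.

In the initial-state collinear limit, $k_1\to0$ at fixed $z_1$, the singular
orderings are those in which parton $1$ comes first:
\begin{equation}
\cT^c_{S\cup1}=\frac1{k_1}\,[t_1,\cT_S^c]+{\cal O}(1)\,.
\label{isrtree}
\end{equation}
Let $S$ and $\bar S$ be complementary subsets of $X\setminus1$. The residues of
$r_{S\cup1}$ and $r_S$ are proportional to
$[[t_1,\cT_S^c],\cT^c_{\bar S}]$ and $[\cT_S^c,[t_1,\cT^c_{\bar S}]]$. They add
up to $[t_1,[\cT_S^c,\cT^c_{\bar S}]]$ if the two terms have equal weights.

At lowest order this fails. For $S=\emptyset$ the weights in eq.~(\ref{low})
are $\ln|k_1|^2$ and $\ln k_0^2$. This is an instance of the known violation
of space-like collinear factorisation \cite{cfr,fss}. After resummation,
property $a)$ makes the weights equal up to ${\cal O}(|k_1|^\delta)$, and
\begin{equation}
\frac{\cM(a\to X)}{H}=\frac1{k_1}
\left[t_1,\frac{\cM(a^*\to X\setminus1)}{H^*}\right]
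+{\cal O}\big(|k_1|^{\delta-1}\big)\,.
\label{isr}
\end{equation}
Here $a^*$ is the incoming parton of the reduced process, with momentum
fraction $1-z_1$, and $H^*$ is the corresponding factor (\ref{one}).
Eq.~(\ref{isr}) has the tree-level form (\ref{isrtree}). The remainder is
integrable in $d^2k_1$, both squared and in interference with the pole. For
every $\beta>0$ the LL amplitude therefore has exactly the initial-state
singularity that a parton density absorbs. In ref.~\cite{hmms} this was
verified for $n=2$ at fixed $\ell$, before the loop integration. (The
logarithm resummed here differs from the one resummed in ref.~\cite{bggp},
which is the rapidity of the collinear parton.)

Finally, let $n=2$ with a single backward parton, and let parton $1$ be a
gluon of colour $d$ and transverse momentum $k$ emitted towards the gap,
$z_1\to0$. Then $\Delta\to-k$, and eq.~(\ref{rtwo}) gives $r_X\to r_{\{1\}}$.
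From eq.~(\ref{mainone}) and $\cG(1-x)=-\cG(x)$,
\begin{equation}
\frac{\cM(a\to g\,a)}{\cM(a\to a)}=\sqrt2\,g\,T^d\,\frac{N_c}{2C_a}\,
\frac{q}{k\,(q-k)}\left[1-\frac{\cG(k/q)}{\cG(0)}\right].
\end{equation}
We square this, sum over the colours and helicities of the gluon, and
integrate with the measure $dy\,d^2k/(16\pi^3)$ over $|k|<E_{th}\ll|q|$. For
$0<\beta<1$, eq.~(\ref{small}) gives the emission probability per unit rapidity
\begin{equation}
\frac{dP}{dy}\simeq\frac{\al_sN_c^2}{4\pi C_a\,\beta}\,
\frac{\kappa^2}{\cG(0)^2}\left(\frac{E_{th}}{|q|}\right)^{2\beta}.
\label{veto}
\end{equation}
This emission is the source of the $\ln\hat s$ term that breaks BFKL
factorisation in the next-to-leading-order jet vertex \cite{cdrr}. Its
coefficient was estimated there as ${\cal O}(E_{th}^2/|q|^2)$, from the
behaviour of the integrand as $k\to0$. That limit is not uniform in the loop
momentum, and eq.~(\ref{veto}) shows that for $\beta<1$ the coefficient is
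parametrically larger. For $\beta\ge1$, property $a)$ bounds it by
$(E_{th}/|q|)^{2\delta}$ for every $\delta<1$, in line with that estimate.

\section{Conclusions}

We have reduced the tree-level vertices with any number of exchanged gluons to
one-gluon vertices, and evaluated them in closed form for MHV clusters. The LL
singlet amplitude for such clusters is a finite sum of tree-level coefficients
times one universal function. It has the tree-level collinear poles in both
the final and the initial state. For $\al_sN_c\Delta y<\pi$, soft emission into
the gap falls with the veto scale more slowly than was estimated before.

Non-MHV clusters first occur for three partons. They are given by
eqs.~(\ref{comptwo}) and (\ref{spec}), but we have not done their projection on
$E_h$ in closed form. A cross section beyond LL accuracy also requires loop
corrections to the vertices and to the kernel, which are not treated here.

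\appendix

\section{Exponentiation of the MHV vertex}
\label{app:a}

We use the perturbative solution of self-dual Yang--Mills theory \cite{sd}. It
is also known to generate the MHV Lagrangian and the light-cone wave functions
of like-helicity gluons, and to be inverted by a Wilson line
\cite{man,ms,ks}. The properties we need are derived below. Unlike the
backgrounds of ref.~\cite{ams}, the external field here is not self-dual.

Give each parton a marker $e_i$ and each exchanged gluon a marker
$\tilde e_r$. Markers commute and square to zero. A monomial $e_\mu$ made of
partons $S$ and exchanged gluons $R$ is assigned
\[
z_\mu=z_S\,,\qquad k_\mu=k_S-\ell_R\,,\qquad w_\mu=k_\mu/z_\mu\,.
\]
This is the momentum of a parton that turns into $S$ by absorbing $R$. For
generic momenta the $w_\mu$ are distinct. Let $D$ be the derivation defined by
$De_\mu=(k_\mu-wz_\mu)e_\mu$, with $w$ a complex parameter.

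By a field we mean a sum $\phi=\sum_\mu\phi_\mu e_\mu$ over monomials with
$S\neq\emptyset$, where $\phi_\mu\in\cL$. To a field we associate
\begin{equation}
\Psi(w)=1+\sum_{p\ge1}\sum_{\mu_1\dots\mu_p}
\frac{\phi_{\mu_1}e_{\mu_1}\cdots\phi_{\mu_p}e_{\mu_p}}
{z_{\mu_1}\cdots z_{\mu_p}\,(w_{\mu_1}-w)(w_{\mu_2}-w_{\mu_1})\cdots
(w_{\mu_p}-w_{\mu_{p-1}})}\,.
\end{equation}
We also define $A[\phi]$, which is $\Psi-1$ with the factor $1/(w_{\mu_1}-w)$
replaced by $z_{\mu_1}+\dots+z_{\mu_p}$. These objects have three properties.

$i)$ They satisfy $D\Psi=\Psi A$. This follows word by word from
\[
\sum_iz_{\mu_i}(w_{\mu_i}-w)
=\sum_i(w_{\mu_i}-w_{\mu_{i-1}})(z_{\mu_i}+\dots+z_{\mu_p})\,,
\qquad w_{\mu_0}=w\,.
\]

$ii)$ In the coefficient $\Psi_\mu$ of $e_\mu$, only the one-letter word has a
pole at $w=w_\mu$. Hence $\phi_\mu=(D\Psi)_\mu$ at $w=w_\mu$.

$iii)$ $\Psi$ is the exponential of an $\cL$-valued element. Let
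$c_w(\sigma)$ be the inverse of the chain of $w$-differences for a word
$\sigma$. By Ree's theorem \cite{ree} it suffices to show that
$c_w(\sigma)c_w(\sigma')$ is the sum of $c_w$ over the shuffles of $\sigma$ and
$\sigma'$. Split the shuffles according to their first letter, $\mu$ or $\mu'$,
and use induction on the length. The claim reduces to the identity
\[
\frac1{(w_\mu-w)(w_{\mu'}-w_\mu)}+\frac1{(w_{\mu'}-w)(w_\mu-w_{\mu'})}
=\frac1{(w_\mu-w)(w_{\mu'}-w)}\,.
\]

By $iii)$, $\Psi\tau\Psi^{-1}$ is obtained by replacing each word of $\Psi$
with the nested commutator acting on $\tau$, as in eq.~(\ref{dress}). By $i)$
and $iii)$, $A=\Psi^{-1}D\Psi$ is a field. Since $A_\mu$ equals $\phi_\mu$ plus
a Lie polynomial in components of lower degree, the map $\phi\mapsto A[\phi]$
is a bijection on fields. We can therefore define a one-parameter group
$\phi\mapsto\phi^\theta$ by
\begin{equation}
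A[\phi^\theta]=U^{-1}A[\phi]\,U\,,\qquad
U=\exp\Big(i\theta\sum_rT^{c_r}\tilde e_r\Big)\,.
\end{equation}
Write $\Psi[\phi^\theta]=\eta\,\Psi U$, with $\Psi=\Psi[\phi]$. Property $i)$
gives
\begin{equation}
D\eta=\eta\,\Psi B\Psi^{-1}\,,\qquad
B=-(DU)\,U^{-1}=\sum_R(i\theta)^{|R|}\,b_R\prod_{r\in R}\tilde e_r\,,
\label{eta}
\end{equation}
with $b_R$ as in eq.~(\ref{br}). In $(\eta\Psi U)_\mu$, only the terms
$\eta_\mu$ and $\Psi_\mu$ have a pole at $w_\mu$. Property $ii)$ then gives
\begin{equation}
\phi^\theta_\mu=\phi_\mu+\big(\eta\,\Psi B\Psi^{-1}\big)_\mu\Big|_{w=w_\mu}\,.
\label{flow}
\end{equation}
The generator of the group is the term linear in $\theta$,
\begin{equation}
\frac{d\phi_\mu}{d\theta}
=i\sum_r\ell_r\,\big(\tilde e_r\,\Psi T^{c_r}\Psi^{-1}\big)_\mu\Big|_{w=w_\mu}\,.
\end{equation}
The right-hand side is $i$ times the one-gluon vertex (\ref{one}) without the
factor $H$, with components of $\phi$ in place of the $t_i$. Each further
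derivative replaces one of these components by another such vertex, in all
possible ways. This is how the operators $J$ act in eq.~(\ref{comp}). The
factors $H$ of the successive vertices multiply to the $H$ of the whole process,
because $z_I^{1-\lambda_I}$ cancels for each intermediate parton $I$.

Now take $\phi=\sum_it_ie_i$ and $\theta=1$. By Taylor's theorem, the
coefficient in $\phi^\theta$ of the product of all markers is
$i^mV^{c_1\dots c_m}/H$. For this monomial $w_\mu=w_a=0$. Solving
eq.~(\ref{eta}) by iteration, $\eta=1+D^{-1}(\eta\Psi B\Psi^{-1})$, and
inserting the result in eq.~(\ref{flow}) yields eq.~(\ref{allm}).

\section{Conformal eigenfunctions in momentum space}
\label{app:b}

Let $P=x(1-x)$. Since $\Phi(x)=\Phi(1-x)$, only even conformal spins $2j$
contribute. Lipatov's eigenfunctions of ${\cal K}$ are complete and orthogonal,
with eigenvalues $\chi_h$, and $h$ is equivalent to $1-h$ \cite{lip}. Their
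Fourier transforms consist of an ordinary function $f$ and of delta functions
at $x=0,1$ \cite{bbcv}. The Mueller--Tang prescription is to drop the delta
functions.

The two Casimir equations read $\partial^2(Pf)=\Lambda f$ and
$\db^2(\bar Pf)=\bar\Lambda f$. For non-integer $h$ their monodromy is
irreducible, so a single-valued solution is unique up to a factor. It was given
in hypergeometric form in ref.~\cite{bbcv}. We need it as a Laplacian.

The functions $F=F_h(x)$ and $G=-\pi F_h(1-x)/\sin\pi h$ both solve
$\partial(P\partial F)=\Lambda F$. Their derivatives therefore solve the first
Casimir equation. Near the origin,
\begin{equation}
G=\sum_{k\ge0}\frac{(h)_k(1-h)_k}{k!^2}\,x^k
\big[\ln x+\psi(h+k)+\psi(1-h+k)-2\psi(k+1)\big]\,.
\label{ser}
\end{equation}
Since $\sin\pi h$ is real, eq.~(\ref{uv}) reads $u_h=G\bar F+F\bar G$. Near
$x=0$ this is $|F|^2\ln|x|^2$ plus a smooth function, and it is even under
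$x\to1-x$. So $u_h$ is single-valued, and $f\propto\partial\db u_h$. The
eigenfunction with its propagators removed is $E_h=|P|^2\partial\db u_h$.

The normalisation is fixed at large $x$. For $\nu\ne0$, $F$ is the sum of two
series in $1/x$, which begin with $c_h(-x)^{h-1}$ and $c_{1-h}(-x)^{-h}$, where
$c_h=\Gamma(2h-1)/\Gamma^2(h)$. The diagonal products cancel in $u_h$, because
$e^{i\pi h}$ is imaginary. This leaves
\begin{equation}
u_h\simeq\frac2{|x|}\,{\rm Re}\big[a_h\,|x|^{2i\nu}e^{2ij\arg x}\big]\,,\qquad
|a_h|=2\pi\,|c_hc_{1-h}\cot\pi h|=\frac1{|2h-1|}\,.
\label{inf}
\end{equation}
Thus $E_h/|x|$ is a cosine wave in $(\ln|x|,\arg x)$, of amplitude
$2|\Lambda a_h|$, and
\begin{equation}
(E_h,E_{h'})=\frac{\pi^2|\Lambda|^2}{2(j^2+\nu^2)}
\big[\delta_{jj'}\,\delta(\nu-\nu')+\delta_{j,-j'}\,\delta(\nu+\nu')\big]\,.
\end{equation}
Inserting this complete set in eq.~(\ref{fact}) gives eq.~(\ref{spec}).

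\section{Continuity of the resummed amplitude}
\label{app:c}

We drop the label $h$, and $C$ denotes constants independent of $h$. The
differential equation for $F$ and $G$, and the Wronskian $P(FG'-GF')=1$, give
\begin{equation}
\partial u=\frac vP\,,\quad \partial v=\Lambda u\,,\quad
\db v=\frac E{\bar P}\,,\quad \partial E=\Lambda\bar v\,,\quad
|v|^2=1+uE\,.
\label{sys}
\end{equation}
The values of $h$ with $|\Lambda|\le1$ form a compact set, on which the bounds
below hold for bounded $x$ by continuity and eq.~(\ref{ser}). We therefore take
$|\Lambda|\ge1$. By symmetry we may also take ${\rm Re}\,x\le1/2$.

\medskip\noindent{\em The region near the origin.}
In the variable $\omega=\Lambda x$ the differential equation is
\[
\partial_\omega[\omega(1-\omega/\Lambda)\,\partial_\omega F]=F\,.
\]
Its Frobenius solutions $F$ and $G_0=F\ln\omega+{\cal O}(\omega)$ depend
continuously on $1/\Lambda$ in the closed unit disc, for $|\omega|\le1/2$. By
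eq.~(\ref{ser}), $G=G_0+cF$. Only ${\rm Re}\,c=-\chi_h-\ln|\Lambda|$ enters $u$.
This quantity is bounded, and it tends to $2\gamma_E$ at large $|\Lambda|$.
Hence, for $|\omega|\le1/2$,
\begin{equation}
|u|\le C\,\big(1+\big|\ln|\omega|\big|\big)\,,\qquad
|v-1|\le C\,|\omega|\,\big(1+\big|\ln|\omega|\big|\big)\,.
\label{near}
\end{equation}

\medskip\noindent{\em A uniform bound on $v$.}
Let $Q=uE=|v|^2-1$, and let $\nu\neq0$; the case $\nu=0$ follows by continuity.
The function $Q$ vanishes at $x=0$ and $x=1$. By eq.~(\ref{inf}), its upper limit
at infinity is at most $|\Lambda|/|\Lambda-\frac14|\le4/3$. So either
$Q\le4/3$ everywhere, or $Q$ attains a maximum greater than $1$ at a regular
point.

At such a point $\partial Q=vE/P+\Lambda u\bar v=0$, which implies
$E^2=Q|\Lambda P|$. Differentiating again with eq.~(\ref{sys}), we find there
\begin{equation}
\partial\db Q=-2\left|\frac\Lambda P\right|\,,\qquad
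\partial^2Q=\frac{2\Lambda}P\,(1+2Q)-\frac{vE\,P'}{P^2}\,.
\end{equation}
A maximum requires $|\partial^2Q|\le-\partial\db Q$. By the triangle inequality,
\begin{equation}
16\,Q\,|\Lambda P|\le(1+Q)\,|P'|^2=(1+Q)\,|1-4P|\,.
\end{equation}
With $Q\ge1$ and $|\Lambda|\ge1$ this forces $|\Lambda P|\le1/4$, and so
$|\omega|\le1/2$. There eq.~(\ref{near}) applies. Therefore $|v|\le C$
everywhere. Moreover
\begin{equation}
W_h\simeq e^{-2\gamma_E\beta}\,|\Lambda|^{-1-\beta}\,,\qquad
|\Lambda|\simeq j^2+\nu^2\qquad(|\Lambda|\to\infty)\,,
\label{wasy}
\end{equation}
so the sum in eq.~(\ref{main}) converges absolutely for $\beta>0$.

\medskip\noindent{\em H\"older continuity.}
Integrating $\partial E$ and $\partial u$ along rays from the origin gives
$|E|\le C|\omega|$, and extends the bound (\ref{near}) on $u$ to all $\omega$.
Eq.~(\ref{sys}) then gives
$|\nabla v|\le C|\Lambda|\,(1+|\ln|\Lambda x||)$. We integrate this along a
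segment and combine it with $|v|\le C$. On bounded sets, for any $0<\delta<1$ and
$\epsilon>0$,
\begin{equation}
|v(x)-v(x')|\le C\,|\Lambda|^{\delta+\epsilon}\,|x-x'|^\delta\,.
\end{equation}
This is summable against $W_h$ if $\delta+\epsilon<\beta$, which proves
property $a)$.

\medskip\noindent{\em The limit $x\to0$.}
We have $\cG(x)-\cG(0)=\sum_j\int d\nu\,W_h\,(v-1)$, where
$|v-1|\le C\min(1,|\omega|^\delta)$. For $\beta<1$ choose $\delta$ between
$\beta$ and $1$. At fixed $\omega$ and $|\Lambda|\to\infty$, $u$ tends to a
function $u_\infty(\omega)$, and $v$ tends to
$v_\infty=\omega\,\partial_\omega u_\infty$. In the variable $(j+i\nu)\sqrt x$
the sum over $j$ is a Riemann sum, and the map from this variable to $\omega$ is
two to one. Dominated convergence and eq.~(\ref{wasy}) give
\begin{equation}
\lim_{x\to0}\frac{\cG(x)-\cG(0)}{|x|^\beta}
=\frac\pi2\,e^{-2\gamma_E\beta}\int_0^\infty dr\,r^{-1-\beta/2}\,
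\langle v_\infty-1\rangle\,,
\label{lim}
\end{equation}
where $r=|\omega|^2$ and the brackets denote the angular average.

By eq.~(\ref{ser}),
$\langle u_\infty\rangle=\sum_{k\ge0}r^k\,[\ln r-4\psi(k+1)]/k!^4$. Applying
$r\,d/dr$,
\begin{equation}
\langle v_\infty-1\rangle
=\sum_{k\ge1}\frac{r^k}{k!^4}\big[1+k\ln r-4k\,\psi(k+1)\big]
=\int\frac{ds}{2\pi i}\,\frac{r^{-s}}s\,
\frac{\Gamma^2(1+s)}{\Gamma^2(1-s)}\,.
\end{equation}
The contour is a vertical line with $-1<{\rm Re}\,s<0$, and the second equality
follows by closing it to the left. By Mellin inversion, the integral in
eq.~(\ref{lim}) equals $\Gamma^2(1+s)/[s\,\Gamma^2(1-s)]$ at $s=-\beta/2$. This
proves eq.~(\ref{small}).

\begin{thebibliography}{99}

\bibitem{bfkl} E.A. Kuraev, L.N. Lipatov and V.S. Fadin, {\em Sov. Phys. JETP}
{\bf 45}, 199 (1977); I.I. Balitsky and L.N. Lipatov, {\em Sov. J. Nucl. Phys.}
{\bf 28}, 822 (1978).

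\bibitem{lip} L.N. Lipatov, {\em Sov. Phys. JETP} {\bf 63}, 904 (1986).

\bibitem{mt} A.H. Mueller and W.-K. Tang, {\em Phys. Lett.} B {\bf 284}, 123
(1992).

\bibitem{mmr} L. Motyka, A.D. Martin and M.G. Ryskin, {\em Phys. Lett.} B
{\bf 524}, 107 (2002), hep-ph/0110273.

\bibitem{dd} V. Del Duca, {\em QCD Amplitudes in the High-Energy Limit},
preprint Edinburgh 98/7 (1998).

\bibitem{nnlo} J. Currie et al., {\em Phys. Rev. Lett.} {\bf 119}, 152001
(2017); X. Chen et al., {\em JHEP} {\bf 09}, 025 (2022).

\bibitem{dfm} V. Del Duca, A. Frizzo and F. Maltoni, {\em Nucl. Phys.} B
{\bf 568}, 211 (2000).

\bibitem{mrev} E.P. Byrne, V. Del Duca, E. Gardi, Y. Mo and J.M. Smillie,
arXiv:2506.10644.

\bibitem{im} E. Iancu and Y. Mulian, {\em Nucl. Phys.} A {\bf 985}, 66 (2019).

\bibitem{cgs} P. Caucal, M. Guerrero Morales and F. Salazar, {\em JHEP}
{\bf 08}, 134 (2026), arXiv:2604.07509.

\bibitem{hmms} M. Hentschinski, J.D. Madrigal Mart\'inez, B. Murdaca and
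A. Sabio Vera, arXiv:1406.5625; arXiv:1409.6704.

\bibitem{cdrr} D. Colferai, F. Deganutti, T.G. Raben and C. Royon, {\em JHEP}
{\bf 06}, 091 (2023), arXiv:2304.09073.

\bibitem{bks} J.D. Bjorken, J.B. Kogut and D.E. Soper, {\em Phys. Rev.} D
{\bf 3}, 1382 (1971).

\bibitem{ch} I. Balitsky, {\em Nucl. Phys.} B {\bf 463}, 99 (1996);
S. Caron-Huot, arXiv:1309.6521.

\bibitem{bflr} J. Bartels, J.R. Forshaw, H. Lotter, L.N. Lipatov, M.G. Ryskin
and M. W\"usthoff, {\em Phys. Lett.} B {\bf 348}, 589 (1995).

\bibitem{ffkr} V.S. Fadin, R. Fiore, M.G. Kozlov and A.V. Reznichenko,
{\em Phys. Lett.} B {\bf 639}, 74 (2006).

\bibitem{pt} S.J. Parke and T.R. Taylor, {\em Phys. Rev. Lett.} {\bf 56}, 2459
(1986).

\bibitem{mp} M.L. Mangano and S.J. Parke, {\em Phys. Rep.} {\bf 200}, 301
(1991).

\bibitem{ddm} V. Del Duca, L.J. Dixon and F. Maltoni, {\em Nucl. Phys.} B
{\bf 571}, 51 (2000).

\bibitem{cgrv} S. Caron-Huot, E. Gardi, J. Reichel and L. Vernazza,
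arXiv:2006.01267.

\bibitem{cfr} S. Catani, D. de Florian and G. Rodrigo, arXiv:1112.4405.

\bibitem{fss} J.R. Forshaw, M.H. Seymour and A. Si\'odmok, arXiv:1206.6363.

\bibitem{bggp} D. Barcaro, A. Gao, J.R. Gaunt and A. Pathak, arXiv:2607.14259.

\bibitem{sd} W.A. Bardeen, {\em Prog. Theor. Phys. Suppl.} {\bf 123}, 1 (1996);
D. Cangemi, hep-th/9605208; A.A. Rosly and K.G. Selivanov, {\em Phys. Lett.} B
{\bf 399}, 135 (1997).

\bibitem{man} P. Mansfield, {\em JHEP} {\bf 03}, 037 (2006).

\bibitem{ms} L. Motyka and A.M. Sta\'sto, {\em Phys. Rev.} D {\bf 79}, 085016
(2009).

\bibitem{ks} P. Kotko and A.M. Sta\'sto, {\em JHEP} {\bf 09}, 047 (2017).

\bibitem{ams} T. Adamo, L. Mason and A. Sharma, arXiv:2003.13501;
arXiv:2010.14996.

\bibitem{ree} R. Ree, {\em Ann. Math.} {\bf 68}, 210 (1958).

\bibitem{bbcv} J. Bartels, M.A. Braun, D. Colferai and G.P. Vacca,
{\em Eur. Phys. J.} C {\bf 20}, 323 (2001), hep-ph/0102221.

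\end{thebibliography}

\end{document}
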